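\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\PSL}{\textup{PSL}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\PU}{\textup{PU}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\title[Fibrations of least genus on ball quotients]{Fibrations of least genus on ball quotients and Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a fibration on a compact $2$-ball quotient has genus at least $4$, and that genus $4$ occurs only for surfaces commensurable with Hirzebruch's surface of the complete quadrilateral. We also classify the ball quotients that are semistable families over Teichm\"uller curves. All of them cover one of the six orbifolds of Livn\'e.
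\end{abstract}

\maketitle

In this paper a ball quotient is a smooth compact surface $X=\bbB/\Pi$, where $\bbB\subset\bbC^2$ is the unit ball and $\Pi\subset\PU(2,1)$ is torsion free. These are the minimal surfaces of general type with $K^2=3c_2$. A fibration of genus $g$ is a morphism
$$f:X\to C$$
onto a smooth curve whose general fibre is connected of genus $g$. By Liu \cite{Liu} and Koziarz and Mok \cite{KM}, a fibration on a ball quotient is never a submersion. The smallest genus known to occur is $4$. It occurs on quotients of Hirzebruch's surface of the complete quadrilateral \cite{Hi}, studied in \cite{Is}, \cite{BC}, \cite{CD}. For recent interest in these genus $4$ Lefschetz fibrations see the introduction of \cite{Sz}. We determine the least possible genus and the surfaces that attain it.

\begin{theorem}\label{Main}
Let $f:X\to C$ be a fibration of genus $g$ on a ball quotient. Then $g\ge 4$. If $g=4$, the following hold.
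\begin{enumerate}
\item $\Pi$ is conjugate to a subgroup of the Deligne-Mostow lattice $\Gamma_{10}$ with weights $(\frac25,\frac25,\frac25,\frac25,\frac25)$. In particular $X$ is arithmetic, and commensurable with Hirzebruch's surface.
\item Every smooth fibre is a curve $y^5=x(x-1)(x-\lambda)$.
\item $C$ has genus $b\ge 2$ and $K_X^2=45(b-1)$. There is no multiple fibre. There are $3(b-1)$ singular fibres, each consisting of two smooth curves of genus $2$ that meet transversally at one point.
\end{enumerate}
\end{theorem}

The examples in \cite{CD} have $b=2$, and \'etale base change gives every $b\ge2$. The bound $g\ge4$ is short and may be known to experts. The main point is the classification, in which nothing is assumed about $\Pi$.

We deduce it from a theorem valid in every genus. Call $f$ \emph{nodal} if each fibre is either a reduced curve with only nodes or a multiple of a smooth curve. Semistable fibrations are nodal. Livn\'e \cite{Li} obtained ball quotients with semistable fibrations as branched covers of elliptic modular surfaces. His construction, as extended in \cite{DM2}, gives six fibred orbifolds
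$$j:\bbB/\Gamma_N\to\bbP^1,\qquad N=7,8,9,10,12,18.$$
Their smooth covers are families over Teichm\"uller curves. The Chern numbers of families over Teichm\"uller curves have been computed in \cite{CM}, \cite{EKZ}, \cite{FL}, and one may ask whether other Teichm\"uller curves, for example those of non-arithmetic Veech surfaces, give further ball quotients. For nodal families they do not.

\begin{theorem}\label{Main2}
Let $f:X\to C$ be a nodal fibration of genus $g$ on a ball quotient. Then every fibre has at most $(g-1)/3$ nodes, and the following are equivalent.
\begin{enumerate}
\item Every fibre with a node has exactly $(g-1)/3$ nodes.
\item Every fibre with a node is totally geodesic.
\item $f$ is a family over a Teichm\"uller curve.
\item Up to conjugation $\Pi\subset\Gamma_N$ for one of the six values of $N$, and $f$ is the Stein factorization of $X\to\bbB/\Gamma_N\to\bbP^1$.
\end{enumerate}
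\end{theorem}

That (4) implies the other conditions can be read off from the construction of $\Gamma_N$. To my knowledge the converse implications are new.

\section{Known facts on ball quotients and Teichm\"uller curves}

\subsection{Curves on a ball quotient}
Let $D\subset X$ be an irreducible curve of geometric genus $h$. Then $h\ge2$ and
\beq\label{toledo} K_XD\le 3(h-1),\eeq
with equality if and only if $D$ is totally geodesic \cite{BHH}, \cite{To}. The totally geodesic curves in $\bbB$ are its intersections with complex affine lines. Hence the branches of a totally geodesic curve in $X$ are smooth and pairwise transversal.

\subsection{Nodal fibrations}\label{nodal}
Let $X$ be a smooth projective surface and $f:X\to C$ a nodal fibration of genus $g\ge2$ whose reduced fibres are stable. Stability is automatic on a ball quotient. Let $S\subset C$ be the set of points $p$ whose fibre has $\delta_p\ge1$ nodes, and put $s=|S|$, $\delta=\sum\delta_p$.

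Let $\calC$ be the orbifold obtained from $C$ by marking a point of order $m$ under each fibre of multiplicity $m$, and let $\kappa=\deg K_\calC$. A local uniformizing coordinate $t$ of $\calC$ pulls back to a function on $X$ whose only critical points are the nodes. Put $K_f=K_X-f^*K_\calC$, and let $\omega_f$ be the corresponding line bundle. Then
\beq\label{c2} c_2(X)=(2g-2)\kappa+\delta,\qquad K_X^2=K_f^2+2(2g-2)\kappa,\eeq
hence
\beq\label{defect} 3c_2(X)-K_X^2=3\delta+(2g-2)\kappa-K_f^2.\eeq

On a ball quotient $s\ge1$. Otherwise $\kappa>0$ by (\ref{c2}), so $\calC$ has a finite orbifold covering by a curve of genus at least $2$. The corresponding \'etale cover of $X$ would be a ball quotient with a submersion onto that curve, contrary to \cite{Liu}, \cite{KM}.

\subsection{Teichm\"uller curves}\label{teich}
Assume $s\ge1$, and put $\calC^\circ=\calC\setminus S$, $X^\circ=X\setminus f^{-1}(S)$. The universal cover of $\calC^\circ$ maps non-constantly to the Teichm\"uller space $\calT_g$, a bounded domain. So $\calC^\circ=\bbH/G$ for a Fuchsian lattice $G$.

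Let $\rho|dt|$ be the hyperbolic metric of $\calC^\circ$ of curvature $-4$. Let $\rho_T|dt|$ be the pull back of the Teichm\"uller metric. If the Beltrami differential $\mu$ represents the Kodaira-Spencer class of $\partial/\partial t$, then
$$\rho_T=\sup_\psi\Big|\int\mu\psi\Big|\Big/\|\psi\|_1,$$
where $\psi$ runs over the nonzero holomorphic quadratic differentials on the fibre. By Royden \cite{Ro}, $\rho_T\le\rho$. If equality holds at one point, then $\bbH\to\calT_g$ is an isometry onto a Teichm\"uller disc \cite{EKK}. In this case we say that $f$ is a \emph{family over a Teichm\"uller curve}.

Such a family has the following description \cite{Ve}, \cite{EG}.
\begin{itemize}
\item There is a closed surface $F$ of genus $g$ with a holomorphic quadratic differential. Away from its zeros it gives flat coordinates $(x,y)$, unique up to sign and translation. A zero of order $m$ is a cone point of angle $(m+2)\pi$. We may change the flat structure by any element of $\GL_2^+(\bbR)$.
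\item $X^\circ=(\bbH\times F)/G$, with holomorphic coordinates $(\tau,x+\tau y)$. The action of $G$ on $\bbH\times F$ is free, and its action on $F$ is by affine automorphisms. An affine automorphism is determined by its isotopy class.
\item The derivative identifies $G$ with a lattice in $\PSL_2(\bbR)$, and points of $\partial\bbH$ with directions on $F$.
\item Suppose that an affine automorphism $T$ has derivative $\left(\begin{smallmatrix}1&\pm\lambda\\0&1\end{smallmatrix}\right)$, $\lambda>0$. Then the horizontal saddle connections (segments joining zeros) cut $F$ into cylinders, say of heights $h_i$ and circumferences $c_i$. Some power $T^n$ is the product of the Dehn twists about their cores with exponents $\pm n\lambda h_i/c_i$.
\end{itemize}

Let $m_1,m_2,\ldots$ be the orders of the zeros, so that $\sum m_i=4g-4$. By \cite[Section 4]{CM}, see also \cite{EKZ},
\beq\label{Kf} K_f^2=\frac{\kappa+s}{4}\sum_i\frac{m_i(m_i+4)}{m_i+2}.\eeq
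Indeed, after a base change which is \'etale over $\calC^\circ$, the zeros form disjoint sections $\sigma_i$, and $2K_f$ is numerically equivalent to $\sum m_i\sigma_i+f^*(K_\calC+S)$. The adjunction formula $K_f\sigma_i=-\sigma_i^2$ then gives $K_f\sigma_i=(\kappa+s)/(m_i+2)$, and (\ref{Kf}) follows.

\subsection{Horodiscs}\label{horo}
Here $\bbH$ has curvature $-1$, so that $\bbH/G$ has area $2\pi(\kappa+s)$. Consider a $G$-invariant family of pairwise disjoint open horodiscs at the cusps. Let $\ell_p$ be the area of the resulting neighbourhood of $p\in S$. A packing by horodiscs has density at most $3/\pi$ \cite{Bo}, \cite{Ad}, that is,
\beq\label{pack}\sum_{p\in S}\ell_p\le 6(\kappa+s).\eeq
If equality holds, two of the horodiscs are tangent. Otherwise all of them could be slightly enlarged.

\subsection{The Livn\'e orbifolds}\label{livne}
Table \ref{Nd} lists the pairs of integers $(N,d)$ with $d\ge3$ and $N=6d/(d-2)$.

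\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$N$&7&8&9&10&12&18\\ \hline
$d$&14&8&6&5&4&3\\ \hline
\end{tabular}
\medskip
\caption{}\label{Nd}
\end{table}

Let $M=\overline{M}_{0,5}/S_4$, where $S_4$ permutes the first four points, and let $j:M\to\bbP^1$ be the $j$-invariant of these four points. The curve $D_\infty=j^{-1}(\infty)$, on which two of them collide, is irreducible. Its complement is
$$M^\circ=(\bbH\times\bbC)/(\bbZ^2\rtimes\SL_2(\bbZ)),$$
where $(\tau,z)$ corresponds to the four branch points of the Weierstrass function $\wp_\tau$ together with the point $\wp_\tau(z/2)$. Let $D_0$ be the closure of the image of $\{z=0\}$, and $D_{1/2}$ that of $\{z=1/2\}$. For $0<x<1/2$ and $\textup{Im}\,\tau$ large, the path from $(\tau,x)$ to $(\tau+1,x)$ is a meridian of $D_\infty$.

The weights $(\frac12-\frac1N,\frac12-\frac1N,\frac12-\frac1N,\frac12-\frac1N,\frac4N)$ satisfy Mostow's half-integrality condition. By \cite{DM1}, \cite{Mo}, \cite{DM2} there is a cocompact lattice $\Gamma_N\subset\PU(2,1)$ with the following properties.
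\begin{itemize}
\item $\bbB/\Gamma_N=M$. Apart from finitely many points, $\bbB\to M$ is branched exactly along $D_\infty$, $D_0$, $D_{1/2}$, with orders $N$, $d$, $2$.
\item The preimage of $D_\infty$ is a union of mirrors of complex reflections, hence totally geodesic.
\item Over $M^\circ$, the function $\tau$ lifts locally to $\bbB$ without critical points.
\end{itemize}
The lattice $\Gamma_{10}$ is arithmetic, and is commensurable with the lattice of Hirzebruch's surface \cite{YY}.

\section{First step of the proof}

\begin{lemma}\label{fibres}
Let $f$ be a fibration of genus $g$ on a ball quotient.
\begin{enumerate}
\item If $f$ is nodal, then $3\delta_p\le g-1$ for every $p\in S$. Equality holds if and only if the fibre is totally geodesic.
\item We have $g\ge4$. If $g=4$, then $f$ is nodal and $\delta_p=1$ for every $p\in S$. A reducible fibre then consists of two smooth curves of genus $2$.
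\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h_i$ be the geometric genera of the components of the fibre. Then $\sum(h_i-1)=g-1-\delta_p$. Summing (\ref{toledo}) over the components gives $2g-2\le3(g-1-\delta_p)$, with equality exactly when all of them are totally geodesic.

(2) Suppose $g\le4$, so that a fibre has canonical degree at most $6$. A component $D$ of a reducible fibre has $D^2<0$, hence $K_XD=2p_a(D)-2-D^2\ge3$. So if there is a reducible fibre, then $g=4$, and this fibre is the sum of two smooth curves of genus $2$ and self-intersection $-1$. They meet transversally at one point.

Next let $mD$ be a fibre with $D$ irreducible and singular, of geometric genus $h$. Then
$$2p_a(D)-2=K_XD\le3(h-1)\le3(p_a(D)-2),$$
so $p_a(D)\ge4$. This forces $g=4$, $m=1$, $h=3$ and equality in (\ref{toledo}). Thus $D$ is totally geodesic, and its only singularity is a node.

We have shown that $f$ is nodal, and that $s=0$ if $g\le3$. The latter is impossible by Subsection \ref{nodal}.
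\end{proof}

\begin{proposition}\label{geodesic}
Let $f$ be a nodal fibration on a ball quotient. If the fibres over $S$ are totally geodesic, then $f$ is a family over a Teichm\"uller curve.
\end{proposition}

The proof produces a subsheaf of $f_*\omega_f^2$ that attains the Arakelov bound of M\"oller, Viehweg and Zuo \cite{MVZ}. The curvature estimate is of the kind used by Forni \cite{Fo}, and the conclusion is parallel to M\"oller's characterization of Teichm\"uller curves \cite{Moe}. We give the argument in full.

\begin{proof}
\emph{The inflections of the fibres.} The surface $X$ has charts in $\bbB\subset\bbC^2$ with projective transition maps. The standard flat connections $\nabla$, $\nabla'$ of two such charts have the same unparametrized geodesics, so $\nabla'_vv-\nabla_vv$ is a multiple of $v$ for every vector field $v$.

The vector fields tangent to the fibres form the line bundle $\omega_f^{-1}$. For such a field $v$, the function $dt(\nabla_vv)$ is independent of the chart. It is multiplied by $w^2$ when $v$ is multiplied by a function $w$. We obtain a homomorphism
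$$\iota:f^*\omega_\calC\to\omega_f^2,\qquad \iota(dt)(v,v)=dt(\nabla_vv).$$
It vanishes on a component of a fibre if and only if that component is straight in the charts, that is, totally geodesic.

A smooth fibre, or the support of a multiple fibre, has $K_XD=2(h-1)$ and so is not totally geodesic. Thus for $t\in\calC^\circ$ the restriction $q_t$ of $\iota(dt)$ to the fibre $F_t$ is a nonzero holomorphic quadratic differential. The function
$$u=\log\big(\rho\,\|q_t\|_1\big)$$
does not depend on the coordinate $t$, and is continuous on $C\setminus S$.

Let $t$ be a coordinate centred at a point of $S$. The fibre $t=0$ is reduced and totally geodesic, so $\iota(dt)/t$ is a holomorphic section of $\omega_f^2$. Near a node $z_1z_2=t$ such a section is a bounded function times $(dz_1/z_1)^2$. Therefore $\|q_t\|_1=O(|t|\log|t|^{-1})$. Since $\rho=O(1/(|t|\log|t|^{-1}))$, the function $u$ is bounded above.

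\medskip
\emph{The curvature estimate.} Remove from $C\setminus S$ the orbifold points and the finitely many points where zeros of $q_t$ collide. Over a small disc in the remaining set, the normalized double covers $\hat F_t\to F_t$ on which $q_t=\eta_t^2$ form a smooth family of curves, possibly disconnected. The class $\alpha(t)$ of the holomorphic $1$-form $\eta_t$ is a holomorphic function with values in the fixed space $H^1(\hat F,\bbC)$.

Put $\langle \alpha_1,\alpha_2\rangle=\frac i2\int \alpha_1\wedge\bar \alpha_2$, so that $\langle \alpha,\alpha\rangle=\|\eta_t\|^2=2\|q_t\|_1$. Write $d\alpha/dt=\gamma+\bar\beta$, with $\gamma$, $\beta$ holomorphic $1$-forms on $\hat F_t$. Both are anti-invariant under the covering involution. By the Cauchy-Schwarz inequality,
\beq\label{curv}
\partial_t\partial_{\bar t}\log\|q_t\|_1
=\frac{\|\gamma\|^2-\|\beta\|^2}{\|\eta_t\|^2}-\frac{|\langle\gamma,\eta_t\rangle|^2}{\|\eta_t\|^4}
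\ge-\frac{\|\beta\|^2}{\|\eta_t\|^2}.
\eeq
The product $\eta_t\beta$ is invariant, so it is the pull back of a quadratic differential $\psi$ on $F_t$. Over a zero of $q_t$ of odd order $m$, the form $\eta_t$ vanishes to order $m+1\ge2$. Hence $\psi$ has no poles.

Choose a smooth trivialization of the family $F_t$ that preserves the zeros of $q_t$ and is holomorphic near them. Let $\mu$ be the resulting Beltrami differential for $\partial/\partial t$, and $\hat\mu$ its lift to $\hat F_t$. The derivative of $\eta_t$ in this trivialization has $(0,1)$-part $\hat\mu\eta_t$. Therefore
$$\|\beta\|^2=\frac12\Big|\int_{\hat F_t}\frac{d\alpha}{dt}\wedge\beta\Big|
=2\Big|\int_{F_t}\mu\psi\Big|\le2\rho_T\|\psi\|_1\le\rho_T\|\eta_t\|\,\|\beta\|.$$
Since $\partial_t\partial_{\bar t}\log\rho=\rho^2$, this and (\ref{curv}) give
$$\partial_t\partial_{\bar t}u\ge\rho^2-\rho_T^2\ge0.$$
Thus $u$ is subharmonic and bounded above on the complement of a finite set in a compact curve. It is therefore constant, and $\rho_T=\rho$.
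\end{proof}

\section{Key Lemma}

The next lemma sharpens the Bogomolov-Miyaoka-Yau inequality for families over Teichm\"uller curves. Its proof uses flat geometry only, and this makes the case of equality explicit.

\begin{lemma}\label{Key}
Let $f:X\to C$ be as in Subsection \ref{nodal}, and suppose that it is a family over a Teichm\"uller curve. Then
$$3c_2(X)-K_X^2\ge\sum_{p\in S}\frac{(g-1-3\delta_p)^2}{3\delta_p}.$$
If $K_X^2=3c_2(X)$, then the following hold for some pair $(N,d)$ in Table \ref{Nd}.
\begin{enumerate}
\item $\delta_p=(g-1)/3$ for all $p\in S$, and $\kappa+s=Ns/6$.
\item After a linear change of the flat structure, $F$ is tiled by $N(g-1)/3$ unit squares with horizontal and vertical sides, and every vertex has angle $d\pi$.
\item $G\subset\PSL_2(\bbZ)$, and every cusp of $G$ has width $N$.
\end{enumerate}
\end{lemma}

Throughout the proof we put
$$\nu=\frac12\sum_i(m_i+2).$$

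\bigskip
{\bf Step I.}
\textit{Let $T$ generate the stabilizer in $G$ of a cusp over $p\in S$, and make its direction horizontal. Then $F$ has exactly $\delta_p$ horizontal cylinders, and their cores are the vanishing cycles. If $T$ has derivative $\left(\begin{smallmatrix}1&\pm\lambda\\0&1\end{smallmatrix}\right)$, then $c_i=\lambda h_i$ for all $i$. Moreover $T$ fixes every horizontal saddle connection pointwise.}

\begin{proof}
Since $X$ is smooth and the fibre is stable, $T^{\pm1}$ is isotopic to the product of single Dehn twists about $\delta_p$ disjoint, essential, pairwise non-isotopic curves. A product of twists about such curves determines the curves and the exponents. Comparing with the description of $T^n$ in Subsection \ref{teich}, we see that these curves are the cores and that $\lambda h_i/c_i=1$. The map that shears each cylinder once around and fixes its boundary is then affine. It is isotopic to $T^{\pm1}$, hence equal to it.
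\end{proof}

\bigskip
{\bf Step II.}
\textit{Take two distinct cusps in $\partial\bbH$, lying over $p$ and $p'$, where possibly $p=p'$. Make their directions horizontal and vertical, and let $\lambda$, $\lambda'$ be the numbers given by Step I. Then
\beq\label{two}\lambda\lambda'\ge\frac{\nu^2}{\delta_p\delta_{p'}}.\eeq
If equality holds, the horizontal and vertical saddle connections cut $F$ into $\nu$ rectangles of the same height and the same width, and all their vertices are zeros.}

\begin{proof}
We use Thurston's description of a pair of transverse cylinder decompositions \cite{Th}. Let $h=(h_i)$ be the heights of the horizontal cylinders, and $h'=(h'_k)$ the widths of the vertical ones. The $i$-th horizontal cylinder meets the $k$-th vertical cylinder in a number $Q_{ik}$ of rectangles, each of width $h'_k$ and height $h_i$. Computing circumferences and using Step I, we get
$$Qh'=\lambda h,\qquad Q^th=\lambda'h'.$$
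The non-negative symmetric matrix $QQ^t$ is irreducible because $F$ is connected. It has the positive eigenvector $h$. By the Perron-Frobenius theorem, $\lambda\lambda'$ is its largest eigenvalue and is simple. So $Q$ has operator norm $\sqrt{\lambda\lambda'}$.

Let $r$ be the total number of rectangles. Writing $\mathbf 1$ for a vector with all entries $1$, we have
\beq\label{norm} r=\mathbf 1^tQ\mathbf 1\le\sqrt{\lambda\lambda'\,\delta_p\delta_{p'}}.\eeq
The rectangles have $4r$ corners, and $2(m_i+2)$ of these lie at the $i$-th zero. Thus $r\ge\nu$, and (\ref{two}) follows.

Suppose that equality holds. Then $r=\nu$, so every vertex is a zero. Equality in (\ref{norm}) says that $\mathbf 1$ is an eigenvector for the largest eigenvalue of $QQ^t$, and likewise of $Q^tQ$. Hence $h$ and $h'$ are multiples of $\mathbf 1$.
\end{proof}

\bigskip
{\bf Step III.}
\textit{We have
\beq\label{area}6(\kappa+s)\ge\sum_{p\in S}\frac{\nu}{\delta_p}.\eeq
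If equality holds, then (\ref{two}) is an equality for some pair of cusps.}

\begin{proof}
At each cusp over $p$, take the horodisc whose quotient by the stabilizer has area $\ell_p=\nu/\delta_p$. Normalize two cusps as in Step II, so that they are $\infty$ and $0$. The first horodisc is $\{\textup{Im}\,\tau>\lambda/\ell_p\}$. The second is tangent to the real axis at $0$ and has Euclidean diameter $\ell_{p'}/\lambda'$. They are disjoint if and only if $\lambda\lambda'\ge\ell_p\ell_{p'}$, which is (\ref{two}), and they are tangent if and only if equality holds. Now apply Subsection \ref{horo}.
\end{proof}

\bigskip
{\bf Step IV.}
\textit{End of the proof of Lemma \ref{Key}.}

\medskip
Since $\sum m_i=4g-4$, the formulas (\ref{defect}) and (\ref{Kf}) give
$$3c_2(X)-K_X^2=\frac{\kappa+s}{4}\sum_i\frac{m_i^2}{m_i+2}+\sum_{p\in S}\big(3\delta_p-2(g-1)\big).$$
By the Cauchy-Schwarz inequality,
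\beq\label{CS}\sum_i\frac{m_i^2}{m_i+2}\ge\frac{(4g-4)^2}{2\nu},\eeq
with equality only if all $m_i$ are equal. Together with (\ref{area}) this yields
$$3c_2(X)-K_X^2\ge\sum_{p\in S}\Big(\frac{(g-1)^2}{3\delta_p}-2(g-1)+3\delta_p\Big),$$
which is the asserted inequality.

Now let $K_X^2=3c_2(X)$. Then $\delta_p=(g-1)/3$ for all $p$, and both (\ref{area}) and (\ref{CS}) are equalities. Write $m_i=d-2$, where $d\ge3$. There are $(4g-4)/(d-2)$ zeros, so
$$\nu=\frac{2d(g-1)}{d-2},\qquad N:=\frac{\nu}{\delta_p}=\frac{6d}{d-2}.$$
Equality in (\ref{area}) gives $\kappa+s=Ns/6$. By Steps III and II we may rescale the two axes so that $F$ is tiled by $\nu$ unit squares whose vertices are exactly the zeros.

Choose the flat coordinates so that the vertices are the points with integer coordinates. The vectors of the saddle connections generate $\bbZ^2$. Affine automorphisms permute the saddle connections, so $G\subset\PSL_2(\bbZ)$.

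Given a cusp, make its direction horizontal by an element of $\SL_2(\bbZ)$. The zeros are still the points with integer coordinates, so all horizontal cylinders have height $1$. By Step I there are $\delta_p$ of them, and each has circumference equal to the width $\lambda$ of the cusp. Their total area is $\nu$, so $\lambda=N$. In particular $N$ is an integer, and $(N,d)$ is in Table \ref{Nd}. \qed

\section{Proof of Theorem \ref{Main2}}

The bound on the number of nodes and the equivalence of (1) and (2) are Lemma \ref{fibres}. Proposition \ref{geodesic} shows that (2) implies (3). If (4) holds, then by Subsection \ref{livne} every fibre with a node lies over $D_\infty$ and is totally geodesic, which is (2).

Assume (3), and normalize $F$ as in Lemma \ref{Key}. The flat coordinates are well defined modulo $\bbZ^2\rtimes\{\pm1\}$, and $G\subset\PSL_2(\bbZ)$. Hence $(\tau,(x,y))\mapsto(\tau,x+\tau y)$ defines a finite holomorphic map
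$$\varphi:X^\circ\to M^\circ.$$
We compare its ramification with that of $\bbB\to M$.

The map $F\to\bbR^2/(\bbZ^2\rtimes\{\pm1\})$ has local degree $d$ at the vertices of the squares, $2$ at their centres and at the midpoints of their sides, and $1$ elsewhere. The elliptic elements of $\PSL_2(\bbZ)$ have only isolated fixed points on $(\bbH\times\bbC)/(\bbZ^2\rtimes\{\pm1\})$. So, apart from finitely many points, $\varphi$ is branched only along $D_0$ and $D_{1/2}$, and all its ramification indices there are $d$ and $2$ respectively.

Next consider the meridian of $D_\infty$ described in Subsection \ref{livne}, along which $z$ is a real constant. A lift of it to $\bbH\times F$ moves along a horocycle at a cusp of $G$. Its second coordinate is a fixed point of $F$, lying on a saddle connection in the direction of this cusp. The lift cannot close up in $X^\circ$ before $N$ turns, because the cusp has width $N$. It does close up after $N$ turns, because by Step I the stabilizer of the cusp fixes that point of $F$.

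Let $U\subset M$ be the complement of the three curves and of the finitely many further branch points of $\varphi$ and of $\bbB\to M$. Since $\bbB$ is simply connected, $\Gamma_N$ is the quotient of $\pi_1(U)$ by the normal closure of the $N$-th, $d$-th and second powers of the three meridians. We have shown that all cycles of these meridians on the sheets of $\varphi^{-1}(U)\to U$ have lengths $N$, $d$, $2$. So this covering corresponds to a subgroup $\Pi'\subset\Gamma_N$ of finite index, and
$$\bbB\to X':=\bbB/\Pi'$$
is unramified in codimension one. In particular $K_{X'}$ is ample. The part of $X'$ over $M^\circ$ is $X^\circ$, since both are normal, are finite over $M^\circ$, and agree over $U$.

The surface $X$ is compact and Kobayashi hyperbolic. By Kwack's theorem \cite[Chapter 6]{Ko}, the map to $X^\circ$ from the complement of the preimage of $D_\infty$ in $\bbB$ extends to a holomorphic map $\bbB\to X$. This gives a birational morphism $\pi:X'\to X$.

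If $\pi$ contracted a curve, then $K_{X'}=\pi^*K_X+E$ with $E\ne0$ effective and exceptional, because $X$ is smooth. Then $K_{X'}E=E^2<0$, contradicting ampleness. So $\pi$ is an isomorphism. As $X'$ is smooth, $\bbB\to X'$ is \'etale by purity of the branch locus, and $\Pi$ is conjugate to $\Pi'$. Finally $j\circ\varphi$ is constant on the fibres of $f$. This proves (4). \qed

\section{Proof of Theorem \ref{Main}}

By Lemma \ref{fibres} we have $g\ge4$. Let $g=4$. Then $f$ is nodal and satisfies condition (1) of Theorem \ref{Main2}, so Lemma \ref{Key} applies. Every rational direction is a cusp of $G$. By Step I, the flat surface $F$ therefore has the following property.
\begin{itemize}
\item[$(*)$] $F$ is tiled by $N$ unit squares, every vertex has angle $d\pi$, and there is exactly one cylinder in each rational direction.
\end{itemize}
This property is preserved by the action of $\SL_2(\bbZ)$ on flat structures.

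\begin{lemma}\label{one}
Let $(N,d)$ be in Table \ref{Nd} and let $F$ satisfy $(*)$. Then the core of every cylinder separates $F$, we have $N=10$, and $F$ is unique.
\end{lemma}

\begin{proof}
Number the squares of the horizontal cylinder consecutively by $\bbZ/N$. Suppose that a bottom edge is glued to a top edge. The parallelogram spanned by these two edges closes up to a maximal cylinder of area $1$ in a rational direction. This is impossible, since the unique cylinder in that direction has area $N$. So the core separates $F$, and the same holds in every rational direction.

The top edges are thus glued in pairs by an involution $a$ of $\bbZ/N$, and the bottom edges by an involution $b$. Neither has a fixed point, because the midpoints of edges have angle $2\pi$. In particular $N$ is even.

The gluing identifies the upper left corner of square $i$ with that of square $a(i)+1$, and similarly at the bottom. The condition on the angles becomes:
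\beq\label{cyc}\text{all cycles of } i\mapsto a(i)+1 \text{ and of } i\mapsto b(i)+1 \text{ have length } d.\eeq

The vertical cylinder passes through every square, so $a$ and $b$ generate a transitive group. It passes through adjacent squares in opposite directions, since otherwise their common edge would lie on both of its sides. Hence $a$ and $b$ exchange even and odd numbers.

Call a pair $\{i,a(i)\}$ a chord of $a$, and the distance between its ends in $\bbZ/N$ its length. All lengths are odd, and the length $1$ is excluded by (\ref{cyc}). A horizontal shear translates $a$ relative to $b$, so we may translate $a$ and $b$ independently without losing $(*)$. A common chord would contradict transitivity. Therefore no chord of $a$ has the same length as a chord of $b$.

\bigskip
{\bf Case 1.} $N=8$.\\
The only available length is $3$, a contradiction.

\bigskip
{\bf Case 2.} $N=12$, $d=4$.\\
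The available lengths are $3$ and $5$, so one of the two involutions has only chords of length $3$. The steps of its permutation in (\ref{cyc}) are $+4$ or $-2$. Four such steps add up to $16$, $10$, $4$, $-2$ or $-8$. None of these is divisible by $12$, a contradiction.

\bigskip
{\bf Case 3.} $N=18$, $d=3$.\\
After a rotation by $\pi$, we may assume that $a$ has no chord of length $3$. Then $e(i)=a(i)-i$ takes values in $\{5,7,9,11,13\}$ modulo $18$. By (\ref{cyc}), its three values on a cycle add up to $15$ or $33$. The possibilities are
$$(5,5,5),\quad(7,13,13),\quad(9,11,13),\quad(11,11,11).$$
Let $n_1,\ldots,n_4$ be the numbers of cycles of these four types, so that $\sum n_k=6$. The values $e$ and $18-e$ occur equally often. Hence $3n_1=2n_2+n_3$ and $n_2=n_3+3n_4$, which gives
$$n_1=n_3+2n_4=2.$$

A cycle of type $(5,5,5)$ is a residue class modulo $6$. So $e=5$ exactly on two classes $r$, $r'$, and $e=13$ exactly on the classes $r-1$, $r'-1$. In particular $r-r'\ne\pm1$. The involution $a$ exchanges the remaining two classes. If $r-r'=3$, these differ by $3$, so $e=9$ at six points, contrary to $n_3\le2$. After a translation we thus have $\{r,r'\}=\{0,2\}$, and
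\beq\label{a} a(i)=i+5\ \text{ for } i\equiv0,2,\qquad a(i)=i+7\ \text{ for } i\equiv3\pmod 6.\eeq

The chords of $b$ now have length $3$ or $9$. The values of $b(i)-i$ on a cycle are
$$(3,3,9),\quad(3,15,15)\quad\text{or}\quad(9,9,15).$$
Since $3$ and $15$ occur equally often, the first type occurs. Translate $b$ so that such a cycle is $0\mapsto4\mapsto8$, that is,
$$b(0)=3,\qquad b(4)=7,\qquad b(8)=17.$$
Then $b(1)\in\{10,16\}$ and $b(5)\in\{2,14\}$. If $b(1)=16$, the permutation in (\ref{cyc}) acts by $3\mapsto1\mapsto17\mapsto9$. If $b(5)=2$, it acts by $7\mapsto5\mapsto3\mapsto1$. Neither is a cycle of length $3$. So $b(1)=10$ and $b(5)=14$. With (\ref{a}) we obtain the closed chain
$$0\overset{a}{\longmapsto}5\overset{b}{\longmapsto}14\overset{a}{\longmapsto}1\overset{b}{\longmapsto}10\overset{a}{\longmapsto}3\overset{b}{\longmapsto}0.$$
This is a vertical cylinder with only six squares, a contradiction.

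\bigskip
{\bf Case 4.} $N=10$, $d=5$.\\
The available lengths are $3$ and $5$. After a rotation by $\pi$, we have $a(i)=i+5$, and all chords of $b$ have length $3$. There are two such $b$. They are exchanged by the translation by $1$, which preserves $a$. So $F$ is unique.
\end{proof}

Assertion (1) of Theorem \ref{Main} now follows from the proof of Theorem \ref{Main2}, with $N=10$.

To identify $F$, glue two unit squares along their boundaries. Take the cyclic cover of degree $5$ of this sphere, branched at the four corners with exponents $1,1,1,2$. In each rational direction the sphere has one cylinder, whose core divides the corners into two pairs. No two of the exponents add up to $0$ modulo $5$, so the preimage of this cylinder is connected. The cover therefore satisfies $(*)$, and it is $F$ by Lemma \ref{one}. For every $\tau$ the fibre is thus a cyclic cover of $\bbP^1$ with these exponents. This proves (2).

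Suppose that $mB$ is a multiple fibre. Then $m(2g(B)-2)=6$, so $m=3$. It comes from an element of order $3$ of $G$. This element fixes a point of $\bbH$, so it acts freely on $F$. But it permutes the four zeros and hence fixes one of them, a contradiction.

Thus $\kappa=2b-2$, where $b$ now denotes the genus of $C$. The equality $\kappa+s=10s/6$ gives $s=3(b-1)$, and $b\ge2$ because $s\ge1$. By (\ref{c2}),
$$K_X^2=3c_2(X)=3(6\kappa+s)=45(b-1).$$
The vanishing cycles separate by Lemma \ref{one}, so the singular fibres are reducible. They are described in Lemma \ref{fibres}. This proves (3). \qed

\section{Further discussion}

For a ball quotient with $K^2\ge10$, Reider's theorem \cite{Re} reduces the very ampleness of $2K$ to the absence of smooth curves $B$ of genus $2$ with $B^2=0$; see \cite{Ke}, where such curves are excluded on the Cartwright-Steger surface. For the state of the general question see \cite[Section 6]{CK}. Theorem \ref{Main} rules out the simplest way in which such a curve could arise.

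\begin{proposition}
Let $X$ be a ball quotient.
\begin{enumerate}
\item If $B\subset X$ is a smooth curve of genus $2$, then none of $B$, $2B$, $3B$ is a fibre of a fibration on $X$.
\item If $X$ has a fibration of genus $4$, then $2K_X$ is very ample.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A fibration with fibre $mB$ has genus $m+1$. Apply Theorem \ref{Main}.

(2) We have $K_X^2\ge45$. If $2K_X$ is not very ample, Reider's theorem gives an irreducible curve $B$ with $K_XB\le2$. The Hodge index theorem gives $B^2\le0$. Since $p_a(B)\ge2$, it follows that $B^2=0$ and $K_XB=2$. For a fibre $F_t$, the Hodge index theorem also gives
$$6BF_t=(3B+F_t)^2\le\frac{12^2}{45}<6.$$
So $B$ lies in a fibre. But every component of a fibre has canonical degree $3$ or $6$.
\end{proof}

\begin{remark}
Theorem \ref{Main2} does not cover fibrations in which the components of a fibre have different multiplicities, or in which a fibre has worse singularities than nodes. Other Deligne-Mostow lattices give such families over Teichm\"uller curves through forgetful maps \cite{De}. I do not know whether these are the only ones.
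\end{remark}

\end{document}
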